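\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\Nt}{\mathrm{N}}
\newcommand{\Bif}{\mathrm{B}}
\newcommand{\IR}{\mathrm{I}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\Rt}{\mathrm{R}}
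\newcommand{\Ess}{\mathscr{F}_{\mathrm{ess}}}

\title[An exact formula for the bifurcation set]
{An exact formula for the bifurcation set of a rational function via Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen, Saito and Takeuchi gave an upper bound for the bifurcation set of a non-degenerate rational function. We determine the non-zero bifurcation values exactly, in any number of variables and under a weaker assumption on the points of indeterminacy, provided that the Newton polytope has full dimension or dimension at least four. They are described by the discriminants of certain faces, which we call essential. For polynomials we obtain the whole bifurcation set.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A polynomial $f$ on $\CC^n$ ($n\geq 2$) is a $C^\infty$ locally trivial fibration outside finitely many values. The exceptional values form its bifurcation set $\Bif_f$. This set contains the critical values and, in general, further values created at infinity (see e.g. \cite{Broughton}, \cite{P} and \cite{Tibar}). For non-degenerate $f$, N\'emethi and Zaharia \cite{N-Z} bounded $\Bif_f$ from above by the critical values of $f$ and of some of its face functions. Zaharia \cite{Zaharia} and Takeuchi \cite{T} showed that many of these candidates belong to $\Bif_f$. For a Newton polytope of full dimension and isolated singularities at infinity, \cite{T} settles the case $n=3$ apart from the value $f(0)$, and treats higher dimensions under conditions on the faces.

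In this paper, we give a necessary and sufficient condition for a value to be a bifurcation value, for polynomials and more generally for rational functions. Let $P,Q\in\CC[z_1,\dots,z_n]$ be coprime and let
\[
f=\frac{P}{Q}\colon U=\CC^n\setminus Q^{-1}(0)\longrightarrow\CC
\]
be non-constant. We define $\Bif_f$ as above and set $\IR(f)=P^{-1}(0)\cap Q^{-1}(0)$. For the topology of such functions, see \cite{C-R}, \cite{G-L-M}, \cite{Thang} and \cite{T2}. Nguyen, Saito and Takeuchi \cite[Theorem 1.1]{NST} proved that
\begin{equation}\label{old}
\Bif_f\subset f(\Sing f)\cup\{0\}\cup\Bigl(\bigcup_{\gamma\text{ of type I}}f_\gamma(\Sing f_\gamma)\Bigr)
\end{equation}
if $f$ is non-degenerate and the divisor $\{PQ=0\}$ is normal crossing near $\IR(f)$. Here the faces of type I are certain faces of the sum of the Newton polytopes $\Nt(P)$ and $\Nt(Q)$. For $n=2$ they showed that \eqref{old} is an equality outside $0$ and the values attached to vertices.

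To state our result, we need some notation. We work with the convex hull $\Delta$ of $\Nt(P)\cup\Nt(Q)$ and set
\[
T=(\CC^*)^n,\qquad A=\Delta\cap\ZZ^n,\qquad Z=\{z\in\CC^n\mid z^a=0\text{ for all }a\in A\}.
\]
The set $Z$ is the union of the coordinate subspaces contained in $\IR(f)$. It is empty unless $P(0)=Q(0)=0$.

For $p\in\CC^n$, let $\KK_f(p)$ be the set of $c\in\CC$ for which there are $z^k\in U$ and $\lambda_k\in\CC$ with
\[
z^k\to p,\qquad f(z^k)\to c,\qquad \lambda_k\to0,\qquad \Bigl(df-\lambda_k\frac{dQ}{Q}\Bigr)(z^k)\to0 .
\]
The set $\KK_f=\bigcup_{p\notin Z}\KK_f(p)$ is finite and contains $f(\Sing f)$. Under the normal crossing assumption of \cite{NST}, the two sets agree outside $0$ (see Lemmas \ref{ginz} and \ref{fields}).

For a face $\gamma\prec\Delta$, possibly $\Delta$ itself, let $P_\gamma$ and $Q_\gamma$ be the sums of the terms of $P$ and $Q$ with exponents in $\gamma$. If $Q_\gamma\neq0$, let $f_\gamma=P_\gamma/Q_\gamma$ on $T\setminus Q_\gamma^{-1}(0)$. Let $\Rt_\gamma$ be the set of $c\in\CC$ for which there are polynomials $G_k$ with exponents in $\gamma$ and points $z^k\in T$ such that
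\[
G_k\to P_\gamma-cQ_\gamma,\qquad G_k(z^k)=0,\qquad dG_k(z^k)=0,\qquad
\liminf_{k}\frac{|Q_\gamma(z^k)|}{\max_{a\in A\cap\gamma}|(z^k)^a|}>0 .
\]
Clearly $f_\gamma(\Sing f_\gamma)\subset\Rt_\gamma$. The first three conditions say that $P_\gamma-cQ_\gamma$ lies on the discriminant variety $\nabla_\gamma$ of $A\cap\gamma$ in the sense of \cite{GKZ}. The last one is automatic if $f$ is non-degenerate, $c\neq0$ and $\gamma$ is supported by a vector outside $\RR^n_{\geq0}$ (see Lemma \ref{finite}).

Finally, in Definition \ref{essential} we single out a set $\Ess$ of essential faces of $\Delta$. It depends only on $\Nt(P)$ and $\Nt(Q)$. Our main result is the following.

\begin{thm}\label{MTM}
Let $f=P/Q$ be non-degenerate and $\dim\Delta\geq\min\{n,4\}$. Assume one of the following conditions:
\begin{enumerate}
\item[(i)] the divisor $\{PQ=0\}$ is normal crossing near $Z$;
\item[(ii)] $f$ is non-degenerate over $Z$ (see Definition \ref{nondeg}).
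\end{enumerate}
Then we have
\begin{equation}\label{formula}
\Bif_f\setminus\{0\}=\Bigl(\KK_f\cup\bigcup_{\gamma\in\Ess}\Rt_\gamma\Bigr)\setminus\{0\}.
\end{equation}
\end{thm}

Condition (i) is weaker than the assumption of \cite{NST}, and it is vacuous if $P(0)\neq0$ or $Q(0)\neq0$. Condition (ii) holds for generic $P$ and $Q$ with arbitrary Newton polytopes. For polynomials, the value $0$ need not be removed (Corollary \ref{poly}).

A face is essential if a certain alternating sum of volumes is non-zero, and in many cases the converse holds (Lemma \ref{newton}). In general, however, neither Euler characteristics nor rational cohomology detect $\Bif_f$. Indeed, deciding whether a face is essential includes deciding whether an arbitrary finite simplicial complex is acyclic over $\ZZ$ (Example \ref{complexes}).

Three questions remain open here. For general rational functions we do not decide the value $0$, at which the formula can fail (Example \ref{zero}). For $\dim\Delta<\min\{n,4\}$ we prove only inclusions (Theorems \ref{upper} and \ref{lower}). Without (i) and (ii) we prove only the upper bound of Theorem \ref{upper}, which extends \eqref{old} to an arbitrary indeterminacy locus.

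The idea of studying vanishing cycles on the singular toric variety of $\Delta$ is due to Takeuchi \cite{T}. For families in a torus, the relation between bifurcation sets and discriminants of faces was studied by Esterov \cite{Esterov}. The main difficulty for us is to prove that $f$ is $C^\infty$ trivial near a value which is critical only on inessential faces. For $\dim\Delta\geq4$ we use h-cobordisms, as L\^e and Ramanujam \cite{L-R} did in the local case, and an exhaustion argument in the spirit of Meigniez \cite{Meigniez}. For $n\leq3$ we reduce the problem to isolated singularities at infinity and follow the microlocal method of Parusi\'nski \cite{P} and Tib\u{a}r \cite{Tibar}.

\section{Preliminary notions and results}\label{prelim}

We write $d=\dim\Delta$, $F_s=f^{-1}(s)$ and $H_i=\{z_i=0\}\subset\CC^n$. For $u\in\RR^n$, let $d_P^u$ be the minimum of $\langle u,\cdot\rangle$ on $\Nt(P)$ and $P_u$ the sum of the terms of $P$ attaining it. We define $d_Q^u$ and $Q_u$ in the same way.

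\begin{defi}\label{nondeg}
We call $f$ non-degenerate at $u\in\RR^n$ if the following hold:
\begin{enumerate}
\item $dP_u$ and $dQ_u$ are linearly independent on $\{P_u=Q_u=0\}\subset T$;
\item if $d_P^u\neq d_Q^u$, then $0$ is a regular value of both $P_u$ and $Q_u$ on $T$.
\end{enumerate}
We call $f$ \emph{non-degenerate} if it is so at every $u\notin\RR^n_{\geq0}$. This is the notion used in \cite{NST}. We call $f$ \emph{non-degenerate over $Z$} if it is non-degenerate at every $u\in\RR^n_{\geq0}$ with $d_P^u>0$ and $d_Q^u>0$.
\end{defi}

Since $P$ and $Q$ are coprime, each $\Delta_i=\{m\in\Delta\mid m_i=0\}$ is a non-empty face. Let $J$ be the set of $j$ such that $\Delta_j$ is a point or is disjoint from one of $\Nt(P)$ and $\Nt(Q)$. Set $\CC^n_J=\{z\in\CC^n\mid z_j\neq0\ (j\in J)\}$.

For $\gamma\prec\Delta$, let $\sigma(\gamma)\subset\RR^n$ be its closed inner normal cone. With $e_1,\dots,e_n$ the standard basis, set
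\[
I_\gamma=\{i\mid\gamma\subset\Delta_i\}=\{i\mid e_i\in\sigma(\gamma)\},\qquad
V_\gamma=\{z\in\CC^n\mid z_i\neq0\ (i\notin I_\gamma)\}.
\]
Thus $V_\gamma$ is the toric variety of the cone $\tau(\gamma)\subset\sigma(\gamma)$ generated by the $e_i$ with $i\in I_\gamma$. Fix $a\in A\cap\gamma$. For generic $t_b\in\CC$ and $0<\delta\ll\e\ll1$, set
\begin{align*}
W_\gamma&=\{z\in V_\gamma\mid z^m=1\text{ for all $m\in\ZZ^n$ parallel to }\gamma,\ |z^{b-a}|<\e\text{ for all }b\in A\setminus\gamma\},\\
L_\gamma&=\Bigl\{z\in W_\gamma\Bigm|\sum_{b\in A\setminus\gamma}t_bz^{b-a}=\delta\Bigr\}.
\end{align*}
These sets lie over a normal slice and a complex link of a torus orbit, so the homotopy type of the pair is independent of the choices (see \cite{GM}).

\begin{defi}\label{essential}
Let $(\widetilde W_\gamma,\widetilde L_\gamma)$ be the covering of $(W_\gamma,L_\gamma)$ obtained by pulling back the universal covering of a torus by the map $(z^a,(z_j)_{j\in J\setminus I_\gamma})$. We say that $\gamma$ is \emph{essential} if $H_*(\widetilde W_\gamma,\widetilde L_\gamma;\ZZ)\neq0$. We denote by $\Ess$ the set of essential faces.
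\end{defi}

\begin{rem}\label{nakayama}
Let $(W,L)$ have the homotopy type of a finite CW pair, with $W$ connected, and let $\kappa\colon W\to(\CC^*)^r$ be a map. The following are equivalent:
\begin{enumerate}
\item the covering of $(W,L)$ defined by $\kappa$ has zero integral homology;
\item $H^*(W,L;\LL)=0$ for all local systems $\LL$ with trivial monodromy on $\ker\kappa_*$;
\item $H^*(W,L;\kappa^*\LL)=0$ for all rank one local systems $\LL$ over finite fields.
\end{enumerate}
For (3)$\Rightarrow$(1), reduce the lowest non-zero homology group modulo a maximal ideal of $\ZZ[\ZZ^r]$ in its support. The residue field is finite.
\end{rem}

Let $k=n-\dim\gamma$ and project $A-a$ along $\gamma$ to $\RR^k$, which we equip with the image of the lattice $\ZZ^n$. Let $\ov A$ be the image, $C$ the cone it generates, and $\Theta=C\setminus(\operatorname{conv}(\ov A\setminus\{0\})+C)$. For $S\subset I_\gamma$, let $\vol_S$ be the normalized $(k-|S|)$-dimensional volume of $\Theta\cap\{m_i=0\ (i\in S)\}$, where $\vol_S=1$ if $|S|=k$. Following Kouchnirenko \cite{K}, we set
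\[
\nu_\gamma=\sum_{S\subset I_\gamma}(-1)^{|S|}\vol_S .
\]

\begin{lem}\label{newton}
\begin{enumerate}
\item If $\nu_\gamma\neq0$, then $\gamma$ is essential.
\item If $d=n$ and $\tau(\gamma)$ is a face of $\sigma(\gamma)$, the converse holds.
\item If $d=n$, $\gamma\neq\Delta$, $\nu_\gamma=0$ and $\tau(\gamma)$ lies in a face of $\sigma(\gamma)$ of dimension $\leq2$, then $\tau(\gamma)$ is a non-zero face of $\sigma(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Decompose $W_\gamma$ according to the set $S$ of vanishing coordinates and map each piece to the affine toric variety of $C$. If $\vol_S=0$, the fibers are tori of positive dimension, and the piece contributes nothing to $\chi(W_\gamma,L_\gamma)$. Otherwise the piece is open in an orbit and contributes $(-1)^{k-|S|}\vol_S$, by the toric form of Kouchnirenko's formula \cite{M-T}. Hence $\chi(W_\gamma,L_\gamma)=(-1)^k\nu_\gamma$, and we apply Remark \ref{nakayama}.

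(2) In this case the map to the toric variety of $C$ is the restriction of an affine open embedding. The direct image of a local system is therefore perverse up to a shift, and so is its further direct image by the finite map $(z^{b-a})_{b\in A\setminus\gamma}$. Its normal Morse group is concentrated in one degree (see \cite{Sch}). In rank one it has dimension $|\nu_\gamma|$.

(3) We have $|I_\gamma|\leq2$ and $\vol_\emptyset>0$. Moreover $\vol_{I_\gamma}>0$ if $|I_\gamma|=2$. Each compact facet of the Newton boundary in $\{m_i=0\}$ lies in its own compact facet of the whole Newton boundary, of lattice height at least $1$ over $\{m_i=0\}$. Hence $\vol_{\{i\}}\leq\vol_\emptyset$. So $\nu_\gamma=0$ forces $I_\gamma\neq\emptyset$ and $\vol_{\{i\}}>0$ for all $i\in I_\gamma$. The latter means that each $e_i$ spans a ray of $\sigma(\gamma)$.
\end{proof}

Let $X$ be the normal projective toric variety of $\Delta$ and $O_\gamma$ the orbit of a face $\gamma$. The map $z\mapsto[z^a]_{a\in A}$ factors as
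\[
\CC^n\setminus Z\xrightarrow{\ \pi\ }X\xrightarrow{\ \iota\ }\PP=\PP(\CC^A)
\]
with $\iota$ finite. The preimage of the affine chart $X_{\sigma(\gamma)}$ is $V_\gamma$. Let $X_c$ and $X_\infty$ be the ample divisors on $X$ defined by $P-cQ$ and $Q$.

Let $X^+\subset X$ be the open union of the orbits with $\sigma(\gamma)\subset\RR^n_{\geq0}$. It is empty if $d<n$. There is a toric morphism $\beta\colon X^+\to\CC^n$ with $\beta\circ\pi=\mathrm{id}$ on $\pi^{-1}(X^+)$. It restricts to an open embedding on $X^\circ=X^+\setminus\beta^{-1}(Z)$.

Let $S_c\subset X$ be the closed set of common zeros of $P-cQ$ and the $z_i\partial_i(P-cQ)$. Then $S_c\cap O_\gamma$ corresponds to the singular zeros of $P_\gamma-cQ_\gamma$ in $T$.

\begin{lem}\label{finite}
Let $f$ be non-degenerate and $c\neq0$. Then $S_c\cap X_\infty\subset X^+$, and the sets $S_c\setminus X^+$ and $\beta(S_c\cap X_\infty)$ are finite. If $f$ is also non-degenerate over $Z$, the same holds with $X^\circ$ in place of $X^+$.
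\end{lem}

\begin{proof}
If $O_\gamma$ lies outside $X^+$ (resp. $X^\circ$), then $f$ is non-degenerate at some $u$ in the relative interior of $\sigma(\gamma)$. If $d_P^u=d_Q^u$, then $P_\gamma-cQ_\gamma=P_u-cQ_u$ has no singular zero on $\{Q_u=0\}$. Otherwise it equals $P_u$ or $-cQ_u$ and has no singular zero at all. This proves the inclusion. The sets $S_c\setminus X^+$ and $\beta(S_c\cap X_\infty)$ are then complete subvarieties of the affine varieties $X\setminus X_\infty$ and $\CC^n$.
\end{proof}

Next we recall two microlocal results. Let $\FF$ be a complex with coefficients in a field on a complex manifold, constructible for a Whitney stratification with connected strata. Its microsupport $\MS(\FF)$ is the union of the closures of the conormal bundles of the strata with non-zero normal Morse group. For a holomorphic function $h$, Massey (\cite{Massey1}, \cite{Massey2}) proved that
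\begin{equation}\label{support}
\supp\phi_{h-c}(\FF)=\{x\in h^{-1}(c)\mid(x,dh(x))\in\MS(\FF)\},
\end{equation}
where $\phi$ is the vanishing cycle functor.

\begin{lem}\label{ginz}
Let $g,h$ be regular functions on an affine variety $Y\subset\CC^N$. Assume that $Y^*=Y\setminus g^{-1}(0)$ is smooth and let $j\colon Y^*\to Y$ be the inclusion. A point $y\in h^{-1}(c)$ lies in $\supp\phi_{h-c}(Rj_*\CC)$ if and only if there are $y_k\in Y^*$ and $\lambda_k\in\CC$ with
\[
y_k\to y,\qquad\lambda_k\to0,\qquad\|(dh-\lambda_k\,dg/g)|_{T_{y_k}Y^*}\|\to0 .
\]
If it does not, then near $y$ there is a bounded smooth vector field $v$ on $Y^*$ such that $v(h)=1$ and $v(g)/g$ is bounded.
\end{lem}

\begin{proof}
The complex $Rj_*\CC$ is perverse up to a shift. By Ginsburg \cite[Theorem 3.2]{Gin}, its microsupport is $\lim_{\lambda\to0}(T^*_{Y^*}\CC^N+\lambda\,dg/g)$. So the first assertion follows from \eqref{support}. If no such sequence exists, the norm of $dh$ for the Hermitian metric $\|v\|^2+|v(g)/g|^2$ is bounded below near $y$. We take the shortest vector with $v(h)=1$.
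\end{proof}

Here and below, vector fields are of type $(1,0)$. Apply the lemma to the closure of the graph of $f$ in $\CC^n\times\CC_s$, with $g=Q$ and $h=s$. We find that
\begin{equation}\label{Kfp}
c\in\KK_f(p)\iff(p,c)\in\supp\phi_{s-c}(Rj_*\CC_U).
\end{equation}
In particular, $\bigcup_{p\in\CC^n}\KK_f(p)$ is finite.

We also use the Lefschetz theorems of Goresky--MacPherson \cite[Part II, \S\S1.2, 1.3]{GM} and Hamm--L\^e (\cite{H-L1}, \cite{H-L2}) in the following form.
\begin{enumerate}
\item[(L1)] Let $W$ be smooth and connected, and let $g\colon W\to\PP^N$ be a morphism with equidimensional fibers and image of dimension $e$. For a small tubular neighborhood $H_\delta$ of any hyperplane $H$, the pair $(W,g^{-1}(H_\delta))$ is $(e-1)$-connected. For generic $H$, one may replace $H_\delta$ by $H$.
\item[(L2)] Let $Y\subset\CC^N$ be a variety of pure dimension $e$ and $Y^*\subset Y$ a smooth Zariski open subset. Let $h$ be an affine function vanishing at $y\in Y$ and $S$ a small sphere around $y$. Then $(Y^*\cap S,\,Y^*\cap S\cap\{|h|<\delta\})$ is $(e-2)$-connected for small $\delta>0$.
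\end{enumerate}

\begin{lem}\label{zariski}
Let $W$ be smooth and connected. Let $g\colon W\to\CC^N$ be a morphism whose image has dimension $\geq3$ and whose fibers have codimension $\geq2$. For a generic affine hyperplane $H$, the variety $g^{-1}(H)$ is connected and $\pi_1(g^{-1}(H))\simeq\pi_1(W)$.
\end{lem}

\begin{proof}
By (L1) this holds for a dense Zariski open subset $W_0\subset W$. By Bertini's theorem, $g^{-1}(H)$ is smooth and transversal to a stratification of $W\setminus W_0$. It meets each divisor in $W\setminus W_0$, since none is mapped to a point. Hence both groups are obtained from $\pi_1(W_0)$ by killing the meridians of these divisors.
\end{proof}

In the next two lemmas, $D$ is an open disc centered at $c$.

\begin{lem}\label{thom}
Let $h\colon N\to D$ be a holomorphic submersion which is a fiber bundle over $D^*=D\setminus\{c\}$, and let $\LL$ be a local system on $N$. If $H^*(N,h^{-1}(s);\LL)=0$ for $s\neq c$, then this also holds for $s=c$.
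\end{lem}

\begin{proof}
By the Wang sequence, the map $(\mathrm{id},h)\colon(N,h^{-1}(D^*))\to N\times(D,D^*)$ induces an isomorphism in cohomology. The Thom isomorphisms identify it with the restriction $H^*(N;\LL)\to H^*(h^{-1}(c);\LL)$.
\end{proof}

\begin{lem}\label{engulf}
Let $n\geq4$, let $c$ be a regular value of $f$, and let $D\cap\Bif_f\subset\{c\}$. If $f^{-1}(D)$ is connected and $F_s\hookrightarrow f^{-1}(D)$ is a homotopy equivalence for all $s\in D$, then $c\notin\Bif_f$.
\end{lem}

\begin{proof}
The function $\rho=\|z\|^2+|Q|^{-2}$ is proper and strictly plurisubharmonic on $U$. It has finitely many critical values on each $F_s$. Take $R$ larger than those on $F_c$, and shrink $D$ so that $M=f^{-1}(D)\cap\{\rho\leq R\}$ is a trivial bundle over $D$. The inclusions $M_s\hookrightarrow F_s$ of its fibers are homotopy equivalences.

We claim that
\begin{equation}\label{collar}
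F_s\setminus\operatorname{Int}M_s\simeq\partial M_s\times[0,\infty)\qquad(s\in D).
\end{equation}
Let $M_s'=F_s\cap\{\rho\leq R'\}$ with $R'\gg R$, and let $W=M_s'\setminus\operatorname{Int}M_s$. A Morse approximation of $-\rho$ on $F_s$ has indices $\geq n-1\geq3$. So the inclusions $\partial M_s\subset M_s$, $\partial M_s'\subset W$ and $\partial M_s'\subset M_s'$ induce bijections on $\pi_0$ and $\pi_1$. It follows that all these spaces have the same fundamental group. By excision and duality in the universal covering, $W$ is an h-cobordism. Its dimension is $2n-2\geq6$, so $W\setminus\partial M_s'$ is diffeomorphic to $\partial M_s\times[0,1)$ by the weak h-cobordism theorem \cite{Stallings}. This proves \eqref{collar}.

Fix a smaller concentric closed disc $\ov{D'}$ and a compact set $K\subset f^{-1}(\ov{D'})$. We enlarge $M$ so that it contains $K$ and still satisfies \eqref{collar}. A long compact part of the collar in $F_c$ extends to a smooth family of collars of $\partial M_s$ for $s$ near $c$. Add $\partial M_s\times[0,\theta(s)]$ to $M_s$, for a suitable bump function $\theta$. Then $M$ contains the part of $K$ over a neighborhood of $c$. Over a disc relatively compact in $D\setminus\{c\}$, the pair $(F_s,M_s)$ is a trivial family by isotopy extension. There the whole collars can be chosen smoothly in $s$, and we can repeat the operation with $\theta$ as large as we like. Finitely many such discs suffice.

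We thus obtain an exhaustion of $f^{-1}(\ov{D'})$ by subbundles with compact fibers, each contained in the interior of the next. Lift the two coordinate vector fields of $D'$ to fields tangent to the boundaries of all these subbundles. Their flows trivialize $f$ over $D'$.
\end{proof}

\section{Main theorems}\label{main}

Throughout this section, $f$ is non-degenerate, $c\neq0$, $D$ is a sufficiently small disc centered at $c$, and $s\in D\setminus\{c\}$. We call a smooth vector field $v$ on an open subset of $U$ \emph{tame} if, for some constant $C$,
\begin{gather}
v(f)=1,\qquad\|v\|\leq C(1+\|z\|),\qquad|v(Q)|\leq C|Q|,\label{tame1}\\
|v(z^a)|\leq C\max_{b\in A}|z^b|\qquad(a\in A).\label{tame2}
\end{gather}
These conditions are preserved by partitions of unity. By \eqref{tame1}, the lift of a segment in $D$ along $v$ stays in a compact subset of $U$. By \eqref{tame2}, its image in $\PP$ has bounded speed. Since $\iota$ is finite, its image in $X$ has small diameter when $D$ is small.

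We call a point $y\in X_c$ tame if there is a tame field on $\pi^{-1}(B)\cap f^{-1}(D)$ for some neighborhood $B$ of $y$ and some $D$.

\begin{lem}\label{fields}
\begin{enumerate}
\item Every $y\in X_c\setminus S_c$ is tame. The field can be chosen so that $v(z^m)/z^m$ is bounded for each $m\in\ZZ^n$.
\item If $c\notin\KK_f(p)$, there is a field satisfying \eqref{tame1} on $f^{-1}(D)$ near $p$. It is tame if $p\notin Z$.
\item If $\{PQ=0\}$ is normal crossing at $p\in\IR(f)$, there is a tame field on $f^{-1}(D)$ near $p$. In particular, $c\notin\KK_f(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y\in O_\gamma$ and $a\in A\cap\gamma$. The functions $P'=P/z^a$ and $Q'=Q/z^a$ are regular at $y$, and $\xi(P'-cQ')(y)\neq0$ for some $\xi=z_i\partial_i$. The field
\[
v=\frac{Q'}{\xi(P')-f\,\xi(Q')}\,\xi
\]
has all the required properties.

(2) This follows from Lemma \ref{ginz} and \eqref{Kfp}.

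(3) In suitable local coordinates we have $f=\zeta_1^{k_1}\cdots\zeta_r^{k_r}$ with all $k_j\neq0$, and $P$, $Q$ are monomials in $\zeta_1,\dots,\zeta_r$ times units. On $f^{-1}(D)$ set
\[
v=\frac1f\sum_{j=1}^r\theta_j\frac{\zeta_j}{k_j}\frac{\partial}{\partial\zeta_j},\qquad
\theta_j=\frac{|\zeta_j|^{-2}}{\sum_{l\leq r}|\zeta_l|^{-2}},\qquad\eta=\min_{j\leq r}|\zeta_j| .
\]
Then \eqref{tame1} holds and $\|v\|\leq C\eta$. It remains to prove \eqref{tame2}.

Let $S=\{i\mid p_i=0\}$. Expand a germ $h$ at $p$ as $\sum_mh_mz_S^m$, where the $h_m$ are germs in the other variables. For $x\in[0,1)^S$, set $[h](x)=\max\{x^m\mid h_m\neq0\}$. This is multiplicative in $h$. Now take $x_i=|z_i|$ and $\hat x_i=\max\{x_i,\eta\}$. We have $\eta\leq|\zeta_j|\leq C[\zeta_j](x)$, and therefore
\[
[\zeta_j](\hat x)\leq\max\{\eta,[\zeta_j](x)\}\leq C[\zeta_j](x).
\]
By multiplicativity, $[P](\hat x)\leq C[P](x)$ and $[Q](\hat x)\leq C[Q](x)$. Hence, with varying constants, for $a\in A$ we get
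\[
|v(z^a)|\leq C\prod_{i\in S}\hat x_i^{a_i}\leq C\max\{[P](\hat x),[Q](\hat x)\}\leq C\max_{b\in A}|z^b| .\qedhere
\]
\end{proof}

We first obtain an upper bound with no assumption on $\IR(f)$ or on $d$.

\begin{thm}\label{upper}
For any non-degenerate $f$ we have
\[
\Bif_f\subset\{0\}\cup\bigcup_{p\in\CC^n}\KK_f(p)\cup\bigcup_\gamma f_\gamma(\Sing f_\gamma),
\]
where $\gamma$ ranges over the faces of $\Delta$ with $Q_\gamma\neq0$ and $\sigma(\gamma)\not\subset\RR^n_{\geq0}$.
\end{thm}

\begin{proof}
If $c$ is not in the right hand side, then $S_c\subset X^+$ by Lemma \ref{finite}. Use Lemma \ref{fields} (1) at the points of $X_c\setminus X^+$, and (2) with $p=\beta(y)$ at the points $y\in X_c\cap X^+$. Since $X_c$ is compact, a partition of unity gives a field on $f^{-1}(D)$ satisfying \eqref{tame1}. Lifting the radii of $D$ along it trivializes $f$.
\end{proof}

By Euler's relation, only faces of type I give non-zero critical values (see \cite[Section 2]{NST}). So Theorem \ref{upper} and Lemma \ref{fields} (3) imply \eqref{old}.

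From now on, we assume $d\geq2$ and one of the conditions of Theorem \ref{MTM}. We set
\[
\Rt=\bigcup_{\gamma\in\Ess}\Rt_\gamma,\qquad
\Sigma_c=\begin{cases}S_c\setminus X^+&\text{in case (i)},\\ S_c\setminus X^\circ&\text{in case (ii)}.\end{cases}
\]
By Lemma \ref{finite}, the set $\Sigma_c$ is finite and disjoint from $X_\infty$.

For $y\in X_c$, let $B_\e(y)$ be a small open ball in a local embedding of $X$. If $y\notin X_\infty$, we take $f$ as one of the coordinates. For $D$ much smaller than $\e$, set
\[
U_y=\pi^{-1}(B_\e(y))\cap f^{-1}(D),\qquad\Phi_y(\LL)=H^*(U_y,U_y\cap F_s;\LL).
\]
Apply the Milnor--L\^e fibration theorem to a stratified compactification of $(\pi,f)$. It shows that $U_y$ is a fiber bundle over $D\setminus\{c\}$, and that the homotopy type of the pair does not change when $\e$ and $D$ shrink. Up to a shift, $\Phi_y(\LL)$ is the stalk at $(y,c)$ of the vanishing cycles of $R(\pi,f)_*\LL$ (see \cite{Sch}).

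If $y\in O_\gamma\setminus X_\infty$, then $U_y$ is homotopy equivalent to $\pi^{-1}(B_\e(y))$. This space is connected, and its fundamental group is a quotient of that of its part in $T$, namely
\begin{equation}\label{localpi}
\{u\in\ZZ^n\mid\langle u,\cdot\rangle\text{ is constant on }\gamma\}.
\end{equation}
Here $u$ is represented by an orbit of the circle $\{t^u\mid|t|=1\}\subset T$.

\begin{lem}\label{local}
Let $c$ be a regular value. Then all but finitely many points of $X_c$ are tame, and for every local system $\LL$ on $f^{-1}(D)$ we have
\[
H^*(f^{-1}(D),F_s;\LL)\simeq\bigoplus_{y\in X_c}\Phi_y(\LL),
\]
where tame points contribute zero. If $c\notin\KK_f$, all points of $X_c\setminus\Sigma_c$ are tame. If $c\in\KK_f$, then $\Phi_y(\CC)\neq0$ for some $y$.
\end{lem}

\begin{proof}
By Lemma \ref{fields}, a point of $X_c\setminus\Sigma_c$ is tame unless it equals $\pi(p)$ with $p\notin Z$ and $c\in\KK_f(p)$. Since $c$ is regular, such a point $p$ lies in $\IR(f)$. The identity $Q\,df=dP-f\,dQ$ shows that $d(P-cQ)(p)=0$. So $\pi(p)\in S_c\cap X_\infty$. By Lemma \ref{finite} there are finitely many such $p$, and $\pi(p)\in X^\circ$.

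Let $y$ be tame. Lifting the segments ending at $s$ pushes $U_y$ into $F_s$, inside the corresponding set of radius $2\e$ and fixing $U_y\cap F_s$. So the restriction map between the two relative cohomology groups is both zero and bijective, and $\Phi_y(\LL)=0$.

The vanishing cycles thus have finite support. The direct sum formula follows because $X$ is compact, and the last assertion follows from \eqref{Kfp}.
\end{proof}

\begin{lem}\label{contract}
Let $c$ be a regular value and $\Phi_y(\ZZ)=0$ for all $y\in X_c\setminus X_\infty$. Then $U_y\cap F_c\hookrightarrow U_y$ is an isomorphism in integral homology for all such $y$. Moreover $\pi$ maps no component of $F_c$ to a point, and $f^{-1}(D)\subset\CC^n_J$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{thom}. In particular, $U_y\cap F_c$ is non-empty and connected. If a component of the smooth variety $F_c$ were mapped to $y$, it would be all of $U_y\cap F_c$. As $d\geq2$, there is a point $y'\neq y$ of $X_c$ near $y$. Then $U_{y'}\cap F_c=\emptyset$, a contradiction.

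For $j\in J$, the set $H_j\cap U$ is empty, or lies in $F_0$, or is mapped to a point by $\pi$. So it does not meet $f^{-1}(D)$.
\end{proof}

\begin{lem}\label{micro}
\begin{enumerate}
\item If $c\notin\Rt$, then $\Phi_y(\ZZ)=0$ for all $y\in X_c\setminus X_\infty$.
\item Suppose that $f^{-1}(D)\subset\CC^n_J$, and let $\kappa=(Q,(z_j)_{j\in J})\colon f^{-1}(D)\to(\CC^*)^{1+|J|}$. Then $c\notin\Rt$ if and only if $\Phi_y(\kappa^*\LL)=0$ for all $y\in X_c\setminus X_\infty$ and all rank one local systems $\LL$ over finite fields.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E\subset\PP$ be the affine space $\{Q\neq0\}$. Then $f=\ell\circ\iota\circ\pi$ for an affine function $\ell$ on $E$. A covector at $x\in E$ is the differential of a unique function $G/Q$ vanishing at $x$, where $G$ has exponents in $\Delta$. For $x\in\iota(O_\gamma)$, it is conormal to the orbit if and only if $G_\gamma$ has a singular zero at $x$. Hence
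\begin{equation}\label{conormal}
c\in\Rt_\gamma\iff(x,d\ell)\in\ov{T^*_{\iota(O_\gamma)}E}\ \text{ for some }x\in\ell^{-1}(c).
\end{equation}

In (2), consider $\FF=R(\iota\pi)_*\kappa^*\LL$ on $\ell^{-1}(D)$. The orbits form a Whitney stratification, and the torus action makes $\iota\pi$ locally a product along each of them. So $\FF$ is constructible for this stratification, and its formation commutes with restriction to a normal slice.

Suppose that $\iota(O_\gamma)$ meets $\ell^{-1}(D)$. Then $f^{-1}(D)$ meets $H_i$ for all $i\in I_\gamma$, so $I_\gamma\cap J=\emptyset$. The preimage of a small normal slice is a disjoint union of translates of $W_\gamma$. On it, $Q$ is $z^a$ times a nearly constant function. Therefore the normal Morse group of $\FF$ is a non-empty direct sum of copies of $H^*(W_\gamma,L_\gamma;(z^a,(z_j)_{j\in J})^*\LL)$. By Remark \ref{nakayama}, it is non-zero for some $\LL$ if and only if $\gamma$ is essential. Now (2) follows from \eqref{support}, \eqref{conormal} and the finiteness of $\iota$.

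For (1), apply the same argument to the constant sheaves over finite fields. Their normal Morse groups vanish at inessential faces, whether or not $I_\gamma\cap J$ is empty.
\end{proof}

\begin{thm}\label{lower}
Let $f$ be non-degenerate and $d\geq2$, and assume (i) or (ii). Then $(\KK_f\cup\Rt)\setminus\{0\}\subset\Bif_f$.
\end{thm}

\begin{proof}
Let $c\notin\Bif_f$. Then $c$ is regular and $H^*(f^{-1}(D),F_s;\LL)=0$ for all $\LL$. By Lemma \ref{local}, all $\Phi_y(\LL)$ vanish and $c\notin\KK_f$. By Lemmas \ref{contract} and \ref{micro} (2), we get $c\notin\Rt$.
\end{proof}

For the converse, we must show that $\kappa$ accounts for all local systems on $f^{-1}(D)$ near the points of $\Sigma_c$.

\begin{lem}\label{global}
Let $d\geq4$, and let $c$ be a regular value with $F_c\neq\emptyset$ and $f^{-1}(D)\subset\CC^n_J$. Then the following hold.
\begin{enumerate}
\item $F_c\cap T$ is dense in $F_c$.
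\item $F_s$ is connected and $\pi_1(F_s)\simeq\pi_1(f^{-1}(D))$.
\item For $y\in X_c\setminus X_\infty$, a loop in $U_y$ killed by $\kappa_*$ is null-homotopic in $f^{-1}(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{(Step 1)} For $i\notin J$, the function $f$ is not constant on $H_i\cap U$. Otherwise $P_{\Delta_i}=c'Q_{\Delta_i}$ with $c'\neq0$, and $Q_{\Delta_i}$ is not a monomial. Its zeros in the torus of $H_i$ would form an infinite set mapped by $\pi$ into $S_{c'}\cap X_\infty$, contrary to Lemma \ref{finite}. This proves (1).

\smallskip\noindent
\textbf{(Step 2)} The assertions are unchanged if we replace $f$ by $1/f$. So we may assume $\dim\Nt(P)\geq\dim\Nt(Q)$. Since $d\geq4$, we then have $\dim\Nt(P)\geq2$. We may also assume that $s$ is generic. Set
\[
Y=\begin{cases}\CC^n_J\setminus Q^{-1}(0)&\text{if }\dim\Nt(Q)\leq1,\\ \CC^n_J\times\CC^*&\text{if }\dim\Nt(Q)\geq2,\end{cases}
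\]
and let $Y^*\subset Y$ be the part over $T$. Map $f^{-1}(D)$ to $Y$ by $z$ in the first case and by $(z,1/Q)$ in the second. We claim that $F_s\cap T$ is connected and $\pi_1(F_s\cap T)\simeq\pi_1(Y^*)$.

We identify $F_s\cap T$ with
\[
G(P,Q)=\{(z,w)\in T\times\CC^*\mid wP=s,\ wQ=1\}.
\]
First replace $P$, and in the second case also $Q$, by generic polynomials with the same Newton polytopes. The map $(z^a/Q)_{a\in\Nt(P)\cap\ZZ^n}$ on $T\setminus Q^{-1}(0)$ has fibers of codimension $\geq2$. Its image has dimension $\geq3$, because $\Nt(Q)$ is not in the affine span of $\Nt(P)$ when $\dim\Nt(P)=2$. So Lemma \ref{zariski} gives $\pi_1(G(P,Q))\simeq\pi_1(T\setminus Q^{-1}(0))$. In the second case, apply that lemma once more to the map $(wz^a)_{a\in\Nt(Q)\cap\ZZ^n}$ on $T\times\CC^*$. This proves the claim for generic coefficients.

Now take a smooth toric compactification of $T\times\CC^*$ which is compatible with the two equations and on which $z$ extends to a morphism to $\PP^n$. Let $\Omega$ be the preimage of the hyperplane at infinity. Its orbits correspond to weights $(u,u_0)$ with $u\notin\RR^n_{\geq0}$. An initial system with a solution in the torus is one of
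\[
\{P_u=Q_u=0\},\quad\{wP_u=s,\ wQ_u=1\},\quad\{P_u=0,\ wQ_u=1\},\quad\{wP_u=s,\ Q_u=0\},
\]
and the last two occur only if $d_P^u\neq d_Q^u$. For the given $(P,Q)$, all of them are smooth complete intersections, by Definition \ref{nondeg} and the choice of $s$. So the closure of $G(P,Q)$ is transversal to all orbits near $\Omega$.

Since $\Omega$ is compact, this transversality is a Zariski open condition on the coefficients. Join $(P,Q)$ to the generic pair by a path along which it holds, keeping $Q$ fixed in the first case. Near $\Omega$, the function $\|z\|^{-1}$ is locally the absolute value of a monomial in the equations of the boundary divisors, times a positive smooth function. Its small levels are therefore transversal to all strata, uniformly along the path. By Thom's isotopy lemma, the sets $G\cap\{\|z\|\geq R\}$ form a trivial family for $R\gg0$. At both ends of the path, $G$ is smooth of dimension $n-1\geq3$. So by (L1) these sets have the same $\pi_0$ and $\pi_1$ as $G$. The claim follows.

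\smallskip\noindent
\textbf{(Step 3)} The kernel of $\pi_1(Y^*)\to\pi_1(Y)$ is normally generated by meridians of the $H_i$ with $i\notin J$. By Step 1, $F_s$ crosses each of these transversally, so the meridians are trivial in $F_s$. Since $\pi_1(F_s\cap T)\to\pi_1(F_s)$ is onto, $\pi_1(F_s)\to\pi_1(Y)$ is injective.

On the other hand, $\pi_1(f^{-1}(D)\setminus F_c)$ is generated by $\pi_1(F_s)$ and a meridian of the reduced fiber $F_c$. So $\pi_1(F_s)\to\pi_1(f^{-1}(D))$ is onto. This proves (2), and it shows that $\pi_1(f^{-1}(D))\to\pi_1(Y)$ is injective.

\smallskip\noindent
\textbf{(Step 4)} Let $y\in O_\gamma$. By \eqref{localpi}, a loop as in (3) is given by $u\in\ZZ^n$ which vanishes on $\gamma$ and has $u_j=0$ for $j\in J$. It suffices to show that it is trivial in $Y$. This is clear in the second case.

In the first case, write $\Nt(Q)=[b,b']$ with $b\in\gamma$, possibly with $b=b'$. We may assume that the loop lies in a compact torus on which the term $z^b$ dominates $Q$. Indeed, this holds near $y$ if $b'\notin\gamma$. If $b'\in\gamma$, the circle $t^u$ preserves $Q$, so all its orbits in $Y$ are homotopic.

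In this compact torus, the loop $e_i$ is trivial in $Y$ when $i\notin J$ and $b_i=0$, since we can shrink $z_i$ to $0$. So we may assume that $u_i\neq0$ only if $i\notin J$ and $b_i>0$. For such $i$ we have $b_i'=0$. Hence $\langle u,b\rangle=\langle u,b'\rangle=0$, and the circle $t^u$ acts on the connected space $Y$. It has a fixed point, since $z^{b'}$ does not involve the variables with $u_i\neq0$. Its orbits are therefore null-homotopic.
\end{proof}

\begin{thm}\label{high}
In the situation of Theorem \ref{MTM}, let $d\geq4$. Then $\Bif_f\subset\{0\}\cup\KK_f\cup\Rt$.
\end{thm}

\begin{proof}
Let $c\notin\{0\}\cup\KK_f\cup\Rt$. By Lemmas \ref{micro} (1) and \ref{contract}, we have $f^{-1}(D)\subset\CC^n_J$. By Lemmas \ref{local} and \ref{thom} with constant coefficients, $F_c\neq\emptyset$. So Lemma \ref{global} applies.

Let $\LL$ be any local system on $f^{-1}(D)$. By Lemma \ref{global} (3), Lemma \ref{micro} (2) and Remark \ref{nakayama}, we have $\Phi_y(\LL)=0$ for $y\in\Sigma_c$. Then Lemmas \ref{local} and \ref{thom} give
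\[
H^*(f^{-1}(D),F_s;\LL)=H^*(f^{-1}(D),F_c;\LL)=0 .
\]
By Lemma \ref{global} (2) and Whitehead's theorem, $F_s\hookrightarrow f^{-1}(D)$ is a homotopy equivalence. The isomorphisms on $H^0$ show that $F_c$ is connected and that $\pi_1(F_c)\to\pi_1(f^{-1}(D))$ is onto. By Lemma \ref{engulf}, it remains to prove that this map is injective.

Glue tame fields outside the balls $B_{\e/2}(y)$, $y\in\Sigma_c$, and lift the radii of $D$. This deforms
\[
O=f^{-1}(D)\setminus\bigcup_{y\in\Sigma_c}\pi^{-1}\bigl(\ov{B_\e(y)}\bigr)
\]
into $F_c$, fixing $O\cap F_c$. Let $r\colon O\to F_c$ be the resulting map. We now define $U_y$ with the radius $3\e$. For small $D$, points over $\ov{B_{2\e}(y)}$ stay in $U_y$ during the deformation.

We show that $\pi_1(U_y\cap F_c)$ is abelian. Set
\[
G=T\cap\pi^{-1}(\partial B_{2\e}(y))\cap f^{-1}(D).
\]
The map $T\to O_\Delta$ is a trivial torus bundle. Since $d\geq4$, (L2) and \eqref{localpi} show that $G$ is connected and has abelian fundamental group. By the conic structure of $X_c$ at $y$, the set $G\cap F_c$ is a deformation retract of $(U_y\cap F_c\cap T)\setminus\pi^{-1}(y)$. By Lemmas \ref{contract} and \ref{global} (1), the latter is the complement of a nowhere dense analytic subset in the connected manifold $U_y\cap F_c$. Hence $\pi_1(G\cap F_c)\to\pi_1(U_y\cap F_c)$ is onto. This map factors through $\pi_1(G)$ by means of $r$, so its target is abelian.

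The group $\pi_1(U_y)$ is also abelian. So Lemma \ref{contract} gives $\pi_1(U_y\cap F_c)\simeq\pi_1(U_y)$. Let $\widetilde F$ be the universal covering of $F_c$. Its restriction to $U_y\cap F_c$ extends to a covering of $U_y$. Over $O\cap\pi^{-1}(B_{2\e}(y))$, the deformation identifies this extension with $r^*\widetilde F$, by the identity over $F_c$. Gluing, we extend $\widetilde F$ to a covering of $f^{-1}(D)$. This proves the injectivity.
\end{proof}

\begin{thm}\label{low}
In the situation of Theorem \ref{MTM}, let $d=n\leq3$. Then $\Bif_f\subset\{0\}\cup\KK_f\cup\Rt$.
\end{thm}

\begin{proof}
Let $c\notin\{0\}\cup\KK_f\cup\Rt$ and $y\in\Sigma_c\cap O_\gamma$. Since $c\in\Rt_\gamma$, the face $\gamma$ is inessential. Write $\sigma=\sigma(\gamma)$ and $\tau=\tau(\gamma)$.

\smallskip\noindent
\textbf{(Step 1)} We construct a proper toric modification $X'\to X_\sigma$ which contains $V_\gamma$ as an open subset, and such that $X'\setminus V_\gamma$ has finitely many points over $y$.

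If $\tau$ lies in a face of $\sigma$ of dimension $\leq2$, it is a face of $\sigma$ by Lemma \ref{newton}, and we take $X'=X_\sigma$. Otherwise $\dim\sigma=3$ and $\tau$ meets the interior of $\sigma$. No $e_i$ lies in this interior, since then $H_i\cap U$ would be a component of $F_c$ mapped to $y$, contrary to Lemma \ref{contract}. So in a cross-section, $\tau$ is a chord of the polygon $\sigma$ or a triangle inscribed in it. Cutting $\sigma$ along the sides of $\tau$ gives a fan, which defines $X'$. Every cone of this fan meeting the interior of $\sigma$ is a face of $\tau$ or has dimension $3$. This gives the required finiteness.

\smallskip\noindent
\textbf{(Step 2)} Let $j\colon V_\gamma\to X'$ be the inclusion. Since $c$ is regular, $\phi_{f-c}(Rj_*\CC)$ is supported in $X'\setminus V_\gamma$, which is finite over a neighborhood of $y$. Its direct image vanishes by Lemma \ref{micro} (1). So it vanishes over a neighborhood of $y$.

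Near each point $y'\in X'\setminus V_\gamma$ over $y$, the complement of $V_\gamma$ is the zero set of a monomial $g=g_{y'}$. Lemma \ref{ginz} gives a field near $y'$ which is bounded on $X'$, satisfies $v(f)=1$, and has $v(g)/g$ bounded. Near the other points over $y$ the function $f$ is a submersion. Gluing, we obtain a field $v_y$ over a small closed ball $\ov B$ around $y$. It satisfies $v_y(f)=1$ and has bounded speed in $\PP$. Moreover $v_y(g)/g$ is bounded on disjoint neighborhoods of the points $y'$, and these neighborhoods cover the part of $X'\setminus V_\gamma$ over $\ov B$.

\smallskip\noindent
\textbf{(Step 3)} Take $B$ so small that any orbit of codimension $\geq2$ meeting $X_c\cap\ov B\setminus\{y\}$ is a curve contained in $X_c$. The face $\gamma'$ of such a curve satisfies $c\in\Rt_{\gamma'}$, so it is inessential. Let $B'\subset B$ be a smaller ball and shrink $D$. Then each $x\in\ov B\setminus B'$ with $f(x)\in D$ lies on such a curve or on an orbit of codimension $\leq1$. By Lemma \ref{newton}, near $x$ the map $\pi$ is an open embedding whose complement is empty or a single toric divisor.

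Glue the fields $v_y$ and the tame fields of Lemma \ref{fields} to a field $v$ on $f^{-1}(D)$. We use only $v_y$ over $B'$, and we use the fields of Lemma \ref{fields} (2), (3) only over compact subsets of $X^+$. Suppose that the lift $z(t)$ of a segment in $D$ leaves every compact subset of $U$ in finite time. Its speed in $\PP$ is bounded, so $\pi(z(t))$ converges to a point $x\in X$. By \eqref{tame1}, $x$ lies in one of the balls $\ov B$. Then $g(z(t))\to0$ for one of the monomials $g$ of Step 2. We get a contradiction if $v(g)/g$ is bounded along $z(t)$.

This is clear if $x\in B'$. Otherwise we must check it for the tame fields used near $x$. For $x\notin X^+$ it follows from Lemma \ref{fields} (1). Let $x\in X^+\cap O_{\gamma'}$ and $a\in A\cap\gamma'$. Near $x$, the monomials $g$ and $z^a$ vanish exactly on the same toric divisor. So a positive power of $g$ is a product of powers of $z^a$ and of the $z^{b-a}$ with $b\in A\cap\gamma'$. For a tame field, the logarithmic derivative of $Q$ is bounded by \eqref{tame1}, and those of $Q/z^a$ and $z^{b-a}$ are bounded by \eqref{tame2}. Hence so is that of $g$.

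Thus all segments in $D$ lift, and $v$ trivializes $f$ over $D$.
\end{proof}

Theorem \ref{MTM} follows from Theorems \ref{lower}, \ref{high} and \ref{low}. In the following cases it also decides the value $0$.

\begin{cor}\label{withzero}
In the situation of Theorem \ref{MTM}, assume (ii) and $\Nt(Q)\subset\Nt(P)$. Then $\Bif_f=\KK_f\cup\bigcup_{\gamma\in\Ess}\Rt_\gamma$.
\end{cor}

\begin{proof}
For generic $t\in\CC$, the pair $(P+tQ,Q)$ has the same Newton polytopes as $(P,Q)$. Since $d_P^u\leq d_Q^u$ for all $u$, it is non-degenerate at the same vectors. Apply Theorem \ref{MTM} to $f$ and to $f+t$.
\end{proof}

\begin{cor}\label{poly}
Let $f$ be a polynomial which is non-degenerate at infinity in the sense of \cite{K}, and let $\Delta$ be the convex hull of $\{0\}\cup\Nt(f)$. Let $\Ess$ be the set of essential faces for the polytopes $\Delta$ and $\{0\}$. If $\dim\Delta\geq\min\{n,4\}$, then
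\[
\Bif_f=f(\Sing f)\cup\{c\in\CC\mid f_\gamma-c\in\nabla_\gamma\text{ for some $\gamma\in\Ess$ containing }0\}.
\]
\end{cor}

\begin{proof}
After adding a constant, we apply Corollary \ref{withzero} with $Q=1$. Here $Z=\emptyset$ and $\KK_f=f(\Sing f)$. The set $S_c\cap X_\infty$ is empty for all $c$, so the last condition in the definition of $\Rt_\gamma$ is automatic.
\end{proof}

\section{The two dimensional case and examples}\label{examples}

For $n=2$ the essential faces can be listed. This decides the values attached to vertices, which were excluded from the equality in \cite[Section 4]{NST}. We call a vertex smooth if the primitive vectors along its two edges form a basis of $\ZZ^2$.

\begin{thm}\label{plane}
In the situation of Theorem \ref{MTM}, let $n=2$. The inessential faces are the following:
\begin{enumerate}
\item the edges on the coordinate axes;
\item the origin, if it is a vertex with both edges on the axes;
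\item the smooth vertices, other than the origin, with an edge on an axis.
\end{enumerate}
A value $c\neq0$ lies in $\Bif_f$ if and only if $c\in\KK_f$, or $c=P_\gamma/Q_\gamma$ for an essential vertex $\gamma$, or $c$ is a critical value of $f_\gamma$ on $\ov{O_\gamma}\setminus X_\infty$ for an essential edge $\gamma$.
\end{thm}

\begin{proof}
For a lattice polygon, $\iota$ is an embedding. By Lemma \ref{newton}, a proper face is inessential if and only if $\tau(\gamma)$ is a non-zero face of $\sigma(\gamma)$ and $\nu_\gamma=0$. Under the first condition we have $\vol_S=1$ for all $S\neq\emptyset$, and so $\nu_\gamma=\vol_\emptyset-1$. This gives the list.

The sets $\Rt_\gamma$ for vertices and edges are described by \eqref{conormal}. The set $\Rt_\Delta$ adds no value. Indeed, a point $x$ as in \eqref{conormal} is a critical point of $f$ on its own orbit, which settles the case of a proper essential face. In the other cases $X$ is smooth at $x$ and $df(x)=0$. Then $x$ is a critical point in $U$ or on the closure of the orbit of an essential edge.
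\end{proof}

\begin{ex}
For $f=(x^2+y)/(x+y)$, the only vertex of $\Delta$ in both Newton polytopes is $(0,1)$. It has no edge on an axis, so it is essential, and $\Bif_f\setminus\{0\}=\{1\}$. This agrees with the direct computation in \cite[Section 4]{NST}.
\end{ex}

The next example shows that $0$ has to be removed in \eqref{formula}.

\begin{ex}\label{zero}
The function $f=x/(x^2+y+1)$ is non-degenerate and $Z=\emptyset$. Its numerator and denominator are coordinates of $\CC^2$, so $\Bif_f=\emptyset$. On the other hand, the vertex $\gamma=(0,1)$ is not smooth. Hence it is essential, and $\Rt_\gamma=\{0\}$.
\end{ex}

Finally, we show that integral homology cannot be avoided in Definition \ref{essential}. The following polynomials generalize Broughton's example $x+x^2y$ in \cite{Broughton}.

\begin{ex}\label{complexes}
Let $\Lambda$ be a simplicial complex with vertices $1,\dots,m$ which is not a simplex, and let $\omega_1,\dots,\omega_r$ be its minimal non-faces. On $\CC^{m+r}$ set
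\[
f=\sum_{j=1}^mx_j+\sum_{k=1}^ry_k\prod_{j\in\omega_k}x_j^2 .
\]
This polynomial has no critical points. Its exponents form a basis of $\ZZ^{m+r}$. So it is non-degenerate at infinity, and $\nabla_\gamma=\{0\}$ for all $\gamma$. By Corollary \ref{poly}, we have $\Bif_f=\{0\}$ if the vertex $0$ is essential, and $\Bif_f=\emptyset$ otherwise.

For this vertex, the covering in Definition \ref{essential} is trivial and $W_\gamma$ is contractible. By the torus action and the weighted homogeneity of $f$, we have homotopy equivalences $L_\gamma\simeq F_1\simeq\{\operatorname{Re}f>0\}$. The last set is open, and its projection to $\CC^m_x$ has convex fibers. So it is homotopy equivalent to its image, which is the complement of the cone
\[
\bigcup_{\alpha\in\Lambda}\Bigl\{x\in\CC^\alpha\Bigm|\operatorname{Re}\sum_jx_j\leq0\Bigr\}.
\]
The link of this cone is a union of hemispheres which intersect as the faces of $\Lambda$ do. It is therefore homotopy equivalent to $\Lambda$. Alexander duality gives $\widetilde H_i(F_1;\ZZ)\simeq\widetilde H^{2m-2-i}(\Lambda;\ZZ)$. We conclude that
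\[
\Bif_f=\emptyset\iff\widetilde H_*(\Lambda;\ZZ)=0 .
\]
If $\Lambda$ triangulates the real projective plane, then every fiber of $f$ is smooth and $\QQ$-acyclic (for $F_0$, use Lemma \ref{thom}), and yet $0\in\Bif_f$.
\end{ex}

\end{document}
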